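\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\begin{document}
\title{Sum-free sets of integers of density greater than $3/8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the sum-free subsets of $\{1,\ldots,n\}$ with more than $(3n+9)/8$ elements. Such a set consists of odd numbers, or lies in one of two pairs of residue classes modulo $5$, or has minimum at least its size, or is contained in an explicit union of two intervals. The bound $(3n+9)/8$ and the endpoints of the intervals are best possible. Tran had proved a statement of this kind for density $2/5-c$, with a non-explicit constant $c>0$, and asked for the critical density; our theorem shows that it is $3/8$. As an application, we obtain a stability theorem with linear error for unions of two sum-free sets.
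\end{abstract}

\maketitle

\section{Introduction}
A set $A$ of integers is {\bf sum-free} if the equation $x+y=z$ has no solution in $A$, where $x=y$ is allowed. This paper concerns the structure of large sum-free subsets of $[n]:=\{1,\ldots,n\}$. We first recall the earlier work and then state our results.

\subsection{Sum-free sets and their structure}
The largest sum-free subsets of $[n]$ have $\ceil{n/2}$ elements, two examples being the odd numbers and the interval $(n/2,n]$. Freiman \cite{Fr} proved that a sum-free set $A\subseteq[n]$ with at least $5n/12+2$ elements resembles one of these: either all its elements are odd, or $\min(A)\ge|A|$. Three more examples appear at density $2/5$, namely
\[
F_{1,4}=\{x\in[n]:x\equiv1,4 \!\!\pmod 5\},\qquad F_{2,3}=\{x\in[n]:x\equiv2,3 \!\!\pmod 5\},
\]
and $(n/5,2n/5]\cup(4n/5,n]$. Deshouillers, Freiman, S\'os and Temkin \cite{DFST} showed that these five examples account for all sum-free sets of size at least $2n/5-O(1)$. The strongest previous result that we know of is due to Tran \cite{Tr}.

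\begin{theorem}[Tran]\label{thm:Tran}
There is an absolute constant $c>0$ such that, if $2/n\le\eta\le c$ and $A\subseteq[n]$ is sum-free with $|A|\ge(2/5-\eta)n$, then at least one of the following holds:
\begin{itemize}
\item[(i)] $A$ has no even element;
\item[(ii)] $A\subseteq F_{1,4}$;
\item[(iii)] $A\subseteq F_{2,3}$;
\item[(iv)] $\min(A)\ge|A|$;
\item[(v)] $A\subseteq\left[(\frac15-200\sqrt\eta)n,(\frac25+200\sqrt\eta)n\right]\cup\left[(\frac45-200\sqrt\eta)n,n\right]$.
\end{itemize}
\end{theorem}

No value of $c$ comes out of the proof, since it uses an inverse theorem that Jin \cite{Jin} obtained by non-standard analysis. Tran observed that other structures exist at density $3/8$, and named the determination of the critical density as the main problem left open by his work \cite[Section 4]{Tr}.

\subsection{Our results}
We solve this problem in an exact form, valid for every $n$.

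\begin{theorem}\label{thm:main}
Let $A$ be a sum-free subset of $[n]$ with $k$ elements, where $k>(3n+9)/8$. Then $A$ satisfies one of the conditions {\rm(i)--(iv)} of Theorem \ref{thm:Tran}, or else
\begin{itemize}
\item[(v$^*$)] $A\subseteq\left[\dfrac k2,\dfrac{2n-2k+1}3\right]\cup[2k-1,n]$.
\end{itemize}
\end{theorem}

Thus Theorem \ref{thm:Tran} holds whenever $0\le\eta<\frac1{40}-\frac9{8n}$, with (v) replaced by
\begin{equation}\label{eq:eta}
A\subseteq\left[\left(\tfrac15-\tfrac12\eta\right)n,\left(\tfrac25+\tfrac23\eta\right)n+\tfrac13\right]\cup\left[\left(\tfrac45-2\eta\right)n-1,n\right].
\end{equation}
The error terms are now linear in $\eta$. The following examples show that neither the range nor the intervals can be improved.

\begin{example}
Let $n\ge21$ and $n\equiv5\pmod8$. The sum-free set $\{x\in[n]:x\equiv3,4,5\pmod8\}$, which is one of Tran's examples, has exactly $(3n+9)/8$ elements. It satisfies none of (i)--(iv) and (v$^*$).

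Next let $u\ge3$ and $4u-1\le N\le5u-2$. The set $[u,2u-1]\cup[4u-1,N]$ is sum-free, has $k=N-3u+2$ elements, and satisfies none of (i)--(iv). If $N=n$, it contains $(2n-2k+1)/3$. If $N=5u-2\le n$, it contains $k/2$ and $2k-1$. Hence the coefficients $\frac12$, $\frac23$ and $2$ in \eqref{eq:eta} are optimal for every $\eta\in(0,1/40)$.
\end{example}

Hu \cite{Hu} proved that a union of two sum-free subsets of $[n]$ has at most $n-\floor{n/5}$ elements. Tran \cite[Proposition 3.2]{Tr} gave a stability version of this with error $2424\sqrt\eta\,n$, for $\eta$ below a non-explicit constant. Theorem \ref{thm:main} yields a linear error and an explicit range.

\begin{cor}\label{cor:Hu}
Let $2/n\le\eta\le1/200$, and let $C_1,C_2$ be disjoint sum-free subsets of $[n]$ with $|C_1|+|C_2|\ge(4/5-\eta)n$. After possibly exchanging $C_1$ and $C_2$, either $C_1\subseteq F_{1,4}$ and $C_2\subseteq F_{2,3}$, or
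\[
|C_1\setminus I_1|+|C_2\setminus I_2|\le40\eta n,
\]
where $I_1=(n/5,2n/5]\cup(4n/5,n]$ and $I_2=(2n/5,4n/5]$.
\end{cor}

Our proof is elementary and does not use Jin's theorem. It has two main steps. First, we compare four translates of $A$ and $-A$ and apply Kneser's theorem with two different moduli. This shows that $A$ is periodic or is dense just below its maximum. Second, we interlace $A$ with a reflection of itself, and use the dense part to show that each alternation between the two sets leaves many integers uncovered.

Several ingredients are borrowed. As in \cite{DFST,Tr}, we organise the argument by the size of $\min(A)$ and apply a $3k-4$ theorem to a difference set. Applying Kneser's theorem modulo the diameter of a set is the method of Lev and Smeliansky \cite{LS}. Its use for sum-free sets in finite groups goes back to Diananda and Yap \cite{DY}, and Lev \cite{Lev} used long intervals in difference sets to study sum-free sets modulo a prime.

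There is also related recent work over the reals. Franchi, Gowers and Yip \cite{FGY} proved that if $S$ is a measurable sum-free set of reals with minimum $\delta>0$, and $f(u)$ is the measure of $S\cap[0,u]$, then $f(u-\delta)+f(u)+f(u+\delta)\le u$. The odd numbers show that this fails in $\bZ$, and we do not use their results. However, Lemma \ref{lem:four} below has a similar form, and the function $g$ in Section \ref{subsec:small} is a discrete version of their discrepancy.

\subsection{Organisation and notation}
Theorem \ref{thm:main} is proved in Section \ref{sec:structure}. We reduce it to three lemmas in Section \ref{subsec:main}, collect our tools in Section \ref{subsec:tools}, and prove the three lemmas in Sections \ref{subsec:four}--\ref{subsec:small}. Corollary \ref{cor:Hu} is proved in Section \ref{sec:Hu}, and Section \ref{sec:remarks} discusses smaller densities.

All intervals are intervals of integers, and $\bZ_q=\bZ/q\bZ$. We write $X\pm Y=\{x\pm y:x\in X,\ y\in Y\}$. For finite non-empty sets of integers we use the bound $|X\pm Y|\ge|X|+|Y|-1$ without comment. A {\bf gap} of such a set $X$ is an element of $[\min(X),\max(X)]\setminus X$.

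\section{Large sum-free sets}\label{sec:structure}

\subsection{Main lemmas and a proof of Theorem \ref{thm:main}}\label{subsec:main}
Throughout Section \ref{sec:structure}, $A$ is a finite non-empty sum-free set of positive integers, and
\[
m=\min(A),\qquad n=\max(A),\qquad k=|A|,\qquad w=|A\cap(n-m,n]|.
\]
For an integer $x$, put
\[
a(x)=|A\cap[1,x]|\qquad\text{and}\qquad\Pi(x)=8a(x)-3x.
\]
We call $A$ {\bf large} if $\Pi(n)\ge10$, and {\bf modular} if it satisfies (i), (ii) or (iii). The first main lemma supplies the dense part of $A$, and is used to prove the other two.

\begin{lemma}[Top interval]\label{lem:top}
If $A$ is large and not modular, and $m<k$, then $2w\ge m+3$.
\end{lemma}

\begin{lemma}[Middle range]\label{lem:middle}
If $A$ is large and not modular, and $k/2\le m<k$, then $A$ satisfies {\rm(v$^*$)}.
\end{lemma}

\begin{lemma}[Small range]\label{lem:small}
If $A$ is large and $m<k/2$, then $A$ is modular.
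\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replacing $n$ by $\max(A)$ preserves the hypothesis and strengthens the conclusion. We may therefore assume that $n=\max(A)$, and then $A$ is large. If $m\ge k$, then (iv) holds. Otherwise Lemma \ref{lem:middle} or Lemma \ref{lem:small} shows that $A$ is modular or satisfies (v$^*$).
\end{proof}

\subsection{Inverse theorems and basic estimates}\label{subsec:tools}
We quote two results. The first is a special case of Kneser's theorem \cite{Kn}.

\begin{lemma}[Kneser]\label{lem:Kneser}
If $P$ is a non-empty subset of $\bZ_q$ and $P-P$ has trivial stabiliser, then $|P-P|\ge2|P|-1$.
\end{lemma}

The second is the $3k-4$ theorem for two summands, due to Freiman, Lev and Smeliansky \cite{LS}, and Stanchescu. Its last assertion was added by Freiman for equal summands and by Bardaji and Grynkiewicz \cite{BG} in general. See \cite[Chapter 7]{Gr} for the combined statement.

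\begin{lemma}[$3k-4$ theorem]\label{lem:3k}
Let $X,Y\subset\bZ$ be finite and non-empty, and suppose that $|X+Y|=|X|+|Y|+r$ with $r\le\min\{|X|,|Y|\}-4$. Then there are arithmetic progressions $P_X\supseteq X$, $P_Y\supseteq Y$ and $J\subseteq X+Y$, all with the same difference, such that
\[
|P_X|\le|X|+r+1,\qquad|P_Y|\le|Y|+r+1,\qquad|J|\ge|X|+|Y|-1.
\]
\end{lemma}

The next observations are standard; compare \cite[Proposition 2.1]{DFST}.

\begin{lemma}\label{lem:basic}
The following statements hold.
\begin{itemize}
\item[(a)] $a(x)\le(x+1)/2$ for all $x\ge0$.
\item[(b)] Any $2m$ consecutive integers contain at most $m$ elements of $A$.
\item[(c)] If $Z\subseteq A$ and $|Z|>m$, then $\max(Z)-\min(Z)\ge2m$, and $Z$ has at least $\max\{m,|Z|-m\}$ gaps.
\end{itemize}
\end{lemma}
\begin{proof}
If $y\in A$, then $A\cap[1,y-1]$ is disjoint from its reflection in $y/2$, which gives (a). Since $A\cap(A+m)=\emptyset$, we have (b). In (c), the first assertion and the bound $m$ follow from (b). The bound $|Z|-m$ holds because $Z$ and $Z+m$ are disjoint subsets of $[\min(Z),\max(Z)+m]$.
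\end{proof}

When $k>m$, we define
\begin{equation}\label{eq:DX}
D=A\cap(n-m,n],\qquad X=A\cap[m,n-2m],\qquad r=|D-X|-|D|-|X|.
\end{equation}
Here $|D|=w$, and $|X|\ge k-m>0$ by Lemma \ref{lem:basic}(b).

\begin{lemma}\label{lem:diff}
If $k>m$, then
\[
-1\le r\le n-2m+1-k-|X|\le n-m-2k+1.
\]
In particular, $2k\le n-m+2$.
\end{lemma}
\begin{proof}
The sets $D-X$ and $A\setminus D$ are disjoint subsets of $[m,n-m]$. Hence $|D-X|+k-|D|\le n-2m+1$, which is the middle inequality. The other two follow from $|D-X|\ge|D|+|X|-1$ and $|X|\ge k-m$.
\end{proof}

\subsection{Four translates}\label{subsec:four}
For a positive integer $N$, put
\[
V_N=A\cap[m,N+m)\qquad\text{and}\qquad C_N=\{y\in A:N-y\in A\}.
\]
We first show that if $2|V_N|+|C_N|$ exceeds $N+2$, then a long initial segment of $A$ lies in a periodic sum-free set.

\begin{lemma}\label{lem:periodic}
Suppose that $C_N\ne\emptyset$ and $2|V_N|+|C_N|\ge N+3$. Then there are integers $s\ge1$ and $q=3s-1\le N/3$, and a sum-free set $P=-P\subseteq\bZ_q$ of size $s$, such that every element of $A\cap[1,N+3m]$ has its residue in $P$.
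\end{lemma}
\begin{proof}
Write $V=V_N$, $C=C_N$ and $I=[m,N+m)$. Then $C\subseteq V\cap[m,N-m]$, and $I$ is a complete system of residues modulo $N$. If $v,v'\in V$ and $v-v'\equiv y\pmod N$ with $y\in C$, then $v-v'=y$ or $v'-v=N-y$. Both are impossible, so $V-V$ and $C$ are disjoint in $\bZ_N$.

Let $h$ be the order of the stabiliser of $V-V$ in $\bZ_N$. Put $q=N/h$, and let $P$ and $Q$ be the images of $V$ and $C$ in $\bZ_q$. Then $P-P$ has trivial stabiliser and is disjoint from $Q$, so $2|P|+|Q|\le q+1$ by Lemma \ref{lem:Kneser}. Since $h(2|P|+|Q|)\ge2|V|+|C|>N$, we have
\begin{equation}\label{eq:PQ}
2|P|+|Q|=q+1.
\end{equation}

Call an integer of $I\setminus A$ a {\bf hole} if its residue is in $P$. The number of holes is $u=h|P|-|V|$. The set $C$ avoids the subinterval $(N-m,N+m)$ of $I$, so $h|Q|-|C|\ge\floor{m/q}$. Together with \eqref{eq:PQ} and the hypothesis, this gives
\begin{equation}\label{eq:holes}
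2u\le h-\floor{m/q}-3.
\end{equation}
In particular $h\ge3$, that is, $q\le N/3$.

We claim that $P$ is sum-free. Suppose that $i,j,i+j\in P$. Let $y$ be the least element of $V$ with residue $i$, and let $t$ be the number of integers with residue $i$ in $[m,y)$. These $t$ integers are holes, and $y\le m+(t+1)q-1$. The number of pairs $\{z,z+y\}\subseteq I$ with $z\equiv j\pmod q$ is at least
\[
\floor{(N-y)/q}=h-\ceil{y/q}\ge h-t-\floor{m/q}-2.
\]
Each such pair contains a hole. A hole lies in at most two of the pairs, and in at most one if it is smaller than $y$. So there are at most $2u-t$ pairs, which contradicts \eqref{eq:holes}.

It follows that $P\cap(P-P)=\emptyset$, and so $3|P|-1\le q$. As $Q\subseteq P$, equation \eqref{eq:PQ} forces $Q=P$ and $q=3|P|-1$. Since $C=N-C$, we have $P=-P$. Hence $P+P=P-P$, and this set is the complement of $P$.

Finally, suppose that some $z\in A\cap[N+m,N+3m]$ has its residue outside $P$. Then $z\equiv i+j\pmod q$ for some $i,j\in P$. The integers $y$ with $y,z-y\in I$ form an interval of size at least $N-m-1$, so at least $h-\floor{m/q}-1$ of them have residue $i$. For each of these, $y$ or $z-y$ is a hole, and a hole accounts for at most two values of $y$. This again contradicts \eqref{eq:holes}.
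\end{proof}

The next inequality is the source of the constant $3/8$.

\begin{lemma}\label{lem:four}
Let $A$ be large and not modular. Let $x\in A$ satisfy $a(x)>m$, and suppose that
\begin{equation}\label{eq:hyp}
n-x\le2m\qquad\text{or}\qquad\Pi(x)\ge n-x-2m+10.
\end{equation}
Then
\[
2a(x-m)+4a(x)+2a(x+2m-1)\le3x-m+7.
\]
\end{lemma}
\begin{proof}
We begin by showing that
\begin{equation}\label{eq:aperiodic}
2|V_N|+|C_N|\le N+2\qquad\text{for }N\in\{x-m,x+m\}.
\end{equation}
If $C_N=\emptyset$, then $N=x-m$, because $m\in C_{x+m}$. In that case $|V_N|=a(x)-1$, and \eqref{eq:aperiodic} follows by applying Lemma \ref{lem:diff} to $A\cap[1,x]$.

So if \eqref{eq:aperiodic} fails, Lemma \ref{lem:periodic} provides $s$, $q$ and $P$ such that all elements of $A\cap[1,x+2m]$ have residues in $P$. By Lemma \ref{lem:basic}(c) we have $x\ge3m$, and hence $x\ge3N/4>2q$.

\smallskip\noindent{\bf Case 1:} $s\ge3$.

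Put $y=n$ if $n-x\le2m$, and $y=x$ otherwise. Then $\Pi(y)\ge10$, and all elements of $A\cap[1,y]$ have residues in $P$. Write $y=jq+t$ with $j\ge2$ and $0\le t<q$. Let $b\le s$ be the number of integers in $[1,t]$ with residue in $P$. They form a sum-free set, so $t\ge2b-1$. Therefore
\[
\Pi(y)\le j(8s-3q)+8b-3t\le2(3-s)+2b+3\le9,
\]
a contradiction.

\smallskip\noindent{\bf Case 2:} $s\le2$.

Now $P$ is $\{1\}\subseteq\bZ_2$, $\{1,4\}\subseteq\bZ_5$ or $\{2,3\}\subseteq\bZ_5$. As $A$ is not modular, some $z\in A$ has its residue outside $P$. Then $x+2m<z\le n$, so \eqref{eq:hyp} gives
\begin{equation}\label{eq:z}
8a(x)\ge2x+z-2m+10.
\end{equation}
We contradict this using the fact that $A$ cannot contain both $y$ and $z-y$.

If $q=2$, then $2a(x)\le x-m+2$, and pairing the odd numbers below $z$ gives $4a(x)\le z$. Thus $8a(x)\le2x+z-2m+4$.

If $q=5$, then $5a(x)\le2(x-m)+8$. Each residue class has at most $(z+3)/5$ members in $[1,z-1]$, and $z\equiv i+j\pmod5$ for some $i,j\in P$. The pairing gives $a(x)\le(z+3)/5$ if $i\ne j$, and $a(x)\le3(z+3)/10$ if $i=j$. Thus $8a(x)\le2x+0.9z-2m+10.7$. This contradicts \eqref{eq:z}, since $z>2q=10$.

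\smallskip
We have proved \eqref{eq:aperiodic}. Now put $A'=A\cap[1,x]$ and $A''=A\cap[1,x-m]$, and consider
\[
S_1=A''\cup(x-m-A'')\qquad\text{and}\qquad S_2=(A'-m)\cup(x-A').
\]
Both sets lie in $[0,x-m]$. They are disjoint, since a common element would give $y,y'\in A$ with $y+m=y'$ or $y+y'=x$. Moreover, $|S_1|=2a(x-m)-|C_{x-m}|$ and $|S_2|=2a(x)-|C_{x+m}|$. Hence
\[
2a(x-m)+2a(x)\le x-m+1+|C_{x-m}|+|C_{x+m}|.
\]
The lemma follows from \eqref{eq:aperiodic}, because $|V_{x-m}|=a(x)-1$ and $|V_{x+m}|=a(x+2m-1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:top}]
Lemma \ref{lem:four} with $x=n$ gives $8k-2w\le3n-m+7$. Now use $8k\ge3n+10$.
\end{proof}

\subsection{Middle range}\label{subsec:middle}
We use the notation of \eqref{eq:DX}. The following consequence of the $3k-4$ theorem will also be needed in the small range.

\begin{lemma}\label{lem:interval}
Let $A$ be large and not modular, with $k>m$, and suppose that $r\le\min\{|X|,w\}-4$. Then $X$ has at most $r+1<m$ gaps, $|X|\le m$, and $D-X$ contains an interval $J$ with $|J|\ge|X|+w-1$.
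\end{lemma}
\begin{proof}
By Lemma \ref{lem:top}, $D$ contains two consecutive integers. So the progressions given by Lemma \ref{lem:3k} for $D$ and $-X$ are intervals. We have $r+1<w\le m$, and then $|X|\le m$ by Lemma \ref{lem:basic}(c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:middle}]
Lemma \ref{lem:diff} and the inequality $3n\le8k-10$ give
\[
-1\le r\le(2k-3m-7)/3.
\]
In particular $2k\ge3m+4$. Lemma \ref{lem:top} and $w\le m$ give $m\ge3$, so $k\ge7$. It follows that $r\le k-m-4\le|X|-4$. Since $k\le2m$, we also have $r\le(m-7)/3\le(m-5)/2\le w-4$. Thus Lemma \ref{lem:interval} applies.

The interval $J$ is disjoint from $A$, lies in $(m,n-m]$, and satisfies $|J|\ge k-m+w-1>m$. Every element of $A$ below $J$ is therefore less than $n-2m$ and belongs to $X$. No element of $X$ is above $J$, because $m\in X$ and $X$ has fewer than $m$ gaps. So, writing
\[
Y=A\setminus X,\qquad x=\max(X),\qquad y=\min(Y),
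\]
we have $y>x+m$. Now $X$ and $y-X$ are disjoint subsets of $[m,y-m]$, whence
\[
y\ge2|X|+2m-1\ge2k-1.
\]
As $m\ge k/2$ by hypothesis, it remains to bound $x$.

Since $X$ has at most $r+1$ gaps, Lemma \ref{lem:diff} gives
\[
x\le m+|X|+r\le n-m-k+1<7k/6.
\]
Consequently $y-x>5k/6-1$. As $k\ge7$, this exceeds both $x/2<7k/12$ and $x-m<2k/3$. Lemma \ref{lem:diff} also gives $n\ge2k+m-2\ge5k/2-2$, while the previous display, with $3n\le 8k-10$, gives $2x\le7k/3-14/3$. So $2x\le n$. It follows that the three sets
\[
X\cap(x/2,x],\qquad x-\big(X\cap[m,x/2)\big),\qquad Y-x
\]
lie in $(x/2,n-x]$, and that the second lies entirely below the third. The first is disjoint from the other two because $A$ is sum-free. Their sizes add up to $k$, since $x/2\notin A$. Hence $k\le n-x-\floor{x/2}$, which gives $3x\le2n-2k+1$.
\end{proof}

\subsection{Small range}\label{subsec:small}
Here we prove Lemma \ref{lem:small}. Suppose for a contradiction that $A$ is large and not modular, and that $k>2m$. We first obtain a lower bound for $n-2k$ and show that the final segments of $A$ are fairly dense. We then interlace $A$ with a reflection of itself.

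\begin{claim}\label{cl:lower}
$n-2k\ge m+w-4$.
\end{claim}
\begin{proof}
We have $|X|\ge k-m>m\ge w$, so Lemma \ref{lem:interval} forces $r\ge w-3$. Now apply Lemma \ref{lem:diff}.
\end{proof}

\begin{claim}\label{cl:final}
If $0\le x\le n-m$, then $4(k-a(x))\ge n-x+m+1$.
\end{claim}
\begin{proof}
Put $U=n-x\ge m$ and $v=k-a(x)$, and suppose that $4v\le U+m$.

If $a(x)\le m$, then $4a(x)-x\le2m+1$ by Lemma \ref{lem:basic}(a), and so $4k-n\le3m+1$. However, Claim \ref{cl:lower} and Lemma \ref{lem:top} give
\[
4k-n=\Pi(n)+2(n-2k)\ge3m+5.
\]
Thus $a(x)>m$. Replacing $x$ by the largest element of $A\cap[1,x]$ leaves $v$ unchanged and does not decrease $U$, so we may assume that $x\in A$.

We have $\Pi(x)=\Pi(n)+3U-8v\ge U-2m+10$, so Lemma \ref{lem:four} applies to $x$. Put $b=a(x)-a(x-m)\le m$ and $b'=a(x+2m-1)-a(x)\ge0$. The lemma says that $\Pi(x)\le7-m+2b-2b'$, that is,
\[
\Pi(n)\le7-m+2b-2b'+8v-3U.
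\]
There are three cases.
\begin{itemize}
\item If $m\le U<2m$, then $b'=v$. Applying Lemma \ref{lem:basic}(b) to $(x-m,x+m]$ gives $b+v\le m+(U-m)=U$. Hence $\Pi(n)\le7-m-U+4v\le7$.
\item If $2m\le U\le3m$, then $b'\ge v-(U-2m+1)$. Hence $\Pi(n)\le9-3m-U+6v\le9+(U-3m)/2\le9$.
\item If $U>3m$, then $\Pi(n)\le7+m+8v-3U\le7+3m-U<7$.
\end{itemize}
Each case contradicts $\Pi(n)\ge10$.
\end{proof}

We now choose the reflection. Let $g(x)=2a(x)-x$, and let $c$ be the least point of $[n-m,n]$ at which $g$ attains its maximum on that interval. Put
\[
\mu=c-(n-m),\qquad T=n-c=m-\mu,\qquad\tau=k-a(c),
\]
and
\[
W(U)=|A\cap(c-U,c]|,\qquad\eps=m-W(m).
\]
By Lemma \ref{lem:top} we have $g(c)\ge g(n)\ge g(n-m)+3$. Hence $\mu\ge3$ and $c\in A$. Also $c>2m$, since $n\ge3m$. Moreover,
\begin{equation}\label{eq:tail}
2\tau\le T,\qquad\tau\le\eps,\qquad w\ge\tau+\mu-\eps.
\end{equation}
The first inequality is $g(n)\le g(c)$. The second is Lemma \ref{lem:basic}(b) for the interval $(c-m,n]$. The third holds because $A$ omits at most $\eps$ integers of $(n-m,c]$. We also have
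\begin{align}
2W(U)&\ge U+1&&\text{for }1\le U\le\mu,\label{eq:short}\\
4W(U)&\ge U+\mu+1&&\text{for }\mu\le U\le c.\label{eq:long}
\end{align}
Here \eqref{eq:short} is the inequality $g(c-U)<g(c)$. For \eqref{eq:long}, Claim \ref{cl:final} with $x=c-U$ gives $4(W(U)+\tau)\ge U+T+m+1$, and $4\tau\le2T$.

Let $A'=A\cap[1,c]$ and $B=c-A'$. These sets are disjoint because $c\in A$. Call an integer of $[0,c]$ {\bf empty} if it lies in neither. The number of empty integers is $E=c+1-2a(c)$.

Each of the intervals $[0,m)$ and $(c-m,c]$ contains exactly $\eps$ empty integers. The remaining interval $[m,c-m]$ begins with an element of $A'$ and ends with an element of $B$. List the elements of $A'\cup B$ in this interval in increasing order, and split the list into maximal blocks belonging to the same set:
\[
A_1<B_1<A_2<B_2<\dots<A_t<B_t,\qquad A_i\subseteq A',\quad B_i\subseteq B.
\]
Define
\[
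U_i=\max(B_i)-\min(A_i)+1,\qquad\nu_i=|A_i|+|B_i|,\qquad e_i=U_i-\nu_i.
\]
Then $e_i$ is the number of empty integers in $[\min(A_i),\max(B_i)]$, and
\begin{equation}\label{eq:count}
2a(c)=2(m-\eps)+\sum_i\nu_i,\qquad E\ge2\eps+\sum_ie_i.
\end{equation}
Call the index $i$ {\bf short} if $U_i\le\mu$, and {\bf long} otherwise.

\begin{claim}\label{cl:blocks}
For every $i$ we have $e_i\ge W(U_i)-1$. If $i$ is short, then $\nu_i\le2e_i$. If $i$ is long, then $\nu_i-3e_i\le3-\mu\le0$.
\end{claim}
\begin{proof}
Both $A_i$ and $c-B_i$ are subsets of $A$. Their sumset has at least $\nu_i-1$ elements, lies in $(c-U_i,c)$, and is disjoint from $A$. Hence $\nu_i-1\le U_i-W(U_i)$, which is the first assertion.

If $i$ is short, then \eqref{eq:short} gives $2e_i\ge U_i-1$, so $e_i\ge\nu_i-1\ge\nu_i/2$. If $i$ is long, then \eqref{eq:long} gives $\nu_i-3e_i=U_i-4e_i\le3-\mu$.
\end{proof}

\begin{claim}\label{cl:one}
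At most one index is long.
\end{claim}
\begin{proof}
By \eqref{eq:count} and $\tau\le\eps$,
\[
\Pi(n)=2a(c)-3E+3+8\tau-3T\le3+2m-3T+\sum_i(\nu_i-3e_i).
\]
No term of the sum is positive, by Claim \ref{cl:blocks}. If two indices were long, we would get $\Pi(n)\le3+2m-3T+2(3-\mu)=9-T$, contradicting $\Pi(n)\ge10$.
\end{proof}

\begin{claim}\label{cl:upper}
$3k-n\le m-2\eps+2+3\tau-T$.
\end{claim}
\begin{proof}
Suppose that $i$ is long. The map $y\mapsto c-y$ sends $A_j$ to $B_{t+1-j}$, so $U_j=U_{t+1-j}$ for every $j$. By Claim \ref{cl:one}, we must have $B_i=c-A_i$. Put $\alpha=|A_i|=\nu_i/2$.

If $\alpha\le m$, then $e_i\ge W(U_i)-1\ge W(\alpha)-1\ge\alpha-\eps-1$. If $\alpha>m$, then by Lemma \ref{lem:basic}(c) each of $A_i$ and $B_i$ has at least $\alpha/2$ gaps. These gaps are empty, so $e_i\ge\alpha$. In both cases $\nu_i/2-e_i\le\eps+1$.

Short indices satisfy $\nu_i/2-e_i\le0$, and there is at most one long index. So \eqref{eq:count} gives
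\[
3a(c)-c=a(c)-E+1\le m-3\eps+1+\sum_i(\nu_i/2-e_i)\le m-2\eps+2.
\]
The claim follows, since $k=a(c)+\tau$ and $n=c+T$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:small}]
Claim \ref{cl:lower} and \eqref{eq:tail} give $n-2k\ge2m-T+\tau-\eps-4$. Combining this with Claim \ref{cl:upper}, and using \eqref{eq:tail} again, we obtain
\[
\Pi(n)=2(3k-n)-(n-2k)\le8-3(\eps-\tau)-(T-2\tau)\le8.
\]
This contradicts the assumption that $A$ is large.
\end{proof}

\section{Unions of two sum-free sets}\label{sec:Hu}
We follow the proof of \cite[Proposition 3.2]{Tr}, with Theorem \ref{thm:main} in place of Theorem \ref{thm:Tran}.

\begin{proof}[Proof of Corollary \ref{cor:Hu}]
Note that $n\ge400$ and $|C_1\cup C_2|\ge0.795n$. Put $R=[n]\setminus(C_1\cup C_2)$.

The set $C_1-\min(C_1)$ has $|C_1|-1$ positive elements, all in $C_2\cup R$. The positive differences between those lying in $C_2$ belong to neither $C_1$ nor $C_2$, so at most $|R|+1$ of them lie in $C_2$. Hence $|C_1|\le2|R|+2\le(2/5+3\eta)n$, and the same bound holds for $C_2$. Therefore
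\[
|C_i|\ge(2/5-4\eta)n\ge0.38n>(3n+9)/8\qquad(i=1,2),
\]
and Theorem \ref{thm:main} applies to both sets.

Neither set consists of odd numbers. Indeed, the other set has at most $n/4+1/2$ even elements, so the union would have at most $3n/4+1$ elements. A set $C_i$ satisfying (iv) lies in $K=[0.38n,n]$, and one satisfying (v$^*$) lies in $K'=[0.19n,0.42n]\cup[0.75n,n]$. For $F\in\{F_{1,4},F_{2,3}\}$, each of $F\cup K$ and $F\cup K'$ has at most $0.772n+3<0.795n$ elements. So, after possibly exchanging the sets, either $C_1\subseteq F_{1,4}$ and $C_2\subseteq F_{2,3}$, or $C_1$ satisfies (v$^*$) and $C_2$ satisfies (iv).

In the latter case, \eqref{eq:eta} with $4\eta$ in place of $\eta$ gives $|C_1\setminus I_1|\le13\eta n+5\le16\eta n$. Also $C_2\setminus I_2\subseteq I_1\setminus C_1$, so
\[
|C_2\setminus I_2|\le|I_1|-|C_1|+|C_1\setminus I_1|\le21\eta n.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
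Theorem \ref{thm:main} covers the whole range in which the five classical structures are the only ones. We have not proved any classification at density $3/8$ or below, and we end by describing the examples that such a classification would have to include.

\subsection*{Sets of density $3/8$}
Each of the following subsets of $[n]$ is sum-free and has $3n/8+O(1)$ elements:
\begin{itemize}
\item the integers congruent to $3$, $4$ or $5$ modulo $8$;
\item the integers congruent to $2$ modulo $4$, together with those in $(n/2,n]$ congruent to $1$ modulo $4$;
\item the odd integers in $[1,n/4]$, together with the even integers in $(n/2,n]$;
\item the set $(n/8,n/4]\cup(n/2,5n/8]\cup(7n/8,n]$.
\end{itemize}
So the threshold is attained not only by periodic sets and unions of intervals, but also by mixtures of the two.

\subsection*{Densities above $1/3$}
Write $\|\cdot\|$ for the distance to the nearest integer. Fix positive integers $p,q,s$ with $\gcd(p,q)=1$ and $qs\equiv2\pmod3$, and put $\theta=p/q+s/(3qn)$. The set $\{x\in[n]:\|\theta x\|>1/3\}$ is sum-free and has density $\frac13+\frac1{3qs}+o(1)$. The five classical examples arise from $qs\in\{2,5\}$, and the four sets above from $qs=8$. This suggests an analogue for intervals of Lev's theorem \cite{Lev} on sum-free sets modulo a prime.

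\begin{problem}
Is there an absolute constant $\kappa>0$ with the following property? For every $\delta>0$ and all sufficiently large $n$, each sum-free set $A\subseteq[n]$ with $|A|\ge(1/3+\delta)n$ is contained in $\{x:\|\theta x\|\ge\kappa\}$ for some $\theta=p/q+O_\delta(1/n)$ with $q=O_\delta(1)$.
\end{problem}

\end{document}
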